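\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\crs}{\operatorname{cr}}
\newcommand{\rcr}{\overline{\operatorname{cr}}}

\begin{document}

\begin{center}
{\Large\bf Counting Radial Orderings in the Plane}\\[.2in]
Claude. Autonomous unpublished manuscript\\[.2in]
\textbf{Abstract}
\end{center}
Let $S$ be a set of $n$ points in the plane, no three collinear. We
count the cyclic orders in which $S$ can appear to an observer in the
plane. For generic $S$ there are $2\crs(S)+n^2-O(n)$ of them, where
$\crs(S)$ is the number of convex quadrilaterals in $S$. For every $S$
there are at least $cn^4$, with $c>0$ an absolute constant. This proves
two conjectures of D\'iaz-B\'a\~nez, Fabila-Monroy and P\'erez-Lantero.
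We also express the generic minimum asymptotically in terms of
Sylvester's four-point constant, and find the maximum exactly for
$n\geq 7$.

\section{Introduction.}\label{sec1}

Let $S$ be a set of $n\geq 3$ points in $\mathbb{R}^2$. We assume
throughout that $S$ is in \emph{general position}, meaning that no three
of its points are collinear. A \emph{connecting line} is a line through
two points of $S$, and an \emph{observer} is a point on no connecting
line. An observer $p$ who turns once counterclockwise sees the points of
$S$ in a cyclic order $\sigma(p)$, called a \emph{radial ordering} of
$S$. Let $\rho(S)$ be the number of distinct radial orderings.

\medskip
\textbf{Main problem.} Determine $\rho(S)$. How small and how large can
it be for given $n$?
\medskip

The connecting lines cut the plane into $O(n^4)$ pieces, and $\sigma$ is
constant on each, so $\rho(S)=O(n^4)$. Some sets attain this order of
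magnitude; see \cite{dfp} and the references there. A lower bound valid
for all $S$ meets two difficulties. Observers who are far apart may see
the same ordering, and many connecting lines may pass through one point.

Say that $S$ is in \emph{strong general position} if no three connecting
lines meet at a point outside $S$. Say that $S$ is \emph{generic} if in
addition no two connecting lines are parallel. Let $g(n)$ be the least
value of $\rho(S)$ over $n$-point sets in strong general position.
D\'iaz-B\'a\~nez, Fabila-Monroy and P\'erez-Lantero \cite{dfp} proved
that $g(n)=\Omega(n^3)$. They conjectured that $g(n)=\Theta(n^4)$, and
further that $\rho(S)=\Omega(n^4)$ for all $S$ in general position
\cite[Conjectures 4.1 and 4.2]{dfp}.

Let $\crs(S)$ be the number of four-element subsets of $S$ in convex
position. This is also the number of pairs of crossing edges in the
straight-line drawing of the complete graph on $S$. Our main result,
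Theorem~\ref{thm:main}, shows that for generic $S$ with $n\geq4$,
$$ n^2-7n+13\ \leq\ \rho(S)-2\crs(S)\ \leq\ n^2-2n+1. $$
In Section~\ref{sec4} we prove both conjectures and find $g(n)$
asymptotically. In Section~\ref{sec5} we show that the largest value of
$\rho(S)$ is $2\binom n4+n^2-3n+1$ for every $n\geq7$.

\section{Rays and regions.}\label{sec2}

For distinct $a,b\in S$ define the ray
$$ R_{ab}=\{b+t(b-a)\,:\,t\geq 0\}, $$
which starts at $b$ and points away from $a$. A point outside $S$ sees
$a$ and $b$ in the same direction exactly when it lies on
$R_{ab}\cup R_{ba}$. Hence $\sigma$ is defined and locally constant on
the complement of these $n(n-1)$ rays. Call the connected components of
the complement \emph{regions}, and let $r(S)$ be their number. Every
region is open, so it contains observers.

Let $m(x)$ be the number of rays through a point $x\notin S$, and let
$V$ be the finite set of points $x\notin S$ with $m(x)\geq2$. After we
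add one point at infinity, the rays form a connected graph on the
sphere. It has $n+|V|+1$ vertices and $n(n-1)+\sum_{x\in V}m(x)$ edges.
By Euler's formula,
\begin{equation}\label{eq:euler}
  r(S)=(n-1)^2+\sum_{x\in V}(m(x)-1).
\end{equation}

Two rays that meet outside $S$ belong to two disjoint pairs of points.
Consider then four points of $S$ and the three ways of pairing them. If
one point is inside the triangle formed by the others, then in each
pairing the two lines meet inside a side of that triangle, so no rays
meet. If the four points form a convex quadrilateral, then its diagonals
meet inside it. The lines through two opposite sides either are parallel
or meet outside both sides, in which case exactly one pair of rays
meets. Finally, any two parallel connecting lines contain opposite sides
of a convex quadrilateral. If $\pi(S)$ denotes the number of pairs of
parallel connecting lines, it follows that
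\begin{equation}\label{eq:pairs}
  \sum_{x\in V}\binom{m(x)}2=2\crs(S)-\pi(S).
\end{equation}
Since $\binom m2-(m-1)=\binom{m-1}2$, equations (\ref{eq:euler}) and
(\ref{eq:pairs}) combine as follows.

\begin{theorem}\label{thm:regions}
Let $\delta(S)=\pi(S)+\sum_{x\in V}\binom{m(x)-1}{2}$. Then
$$ r(S)=2\crs(S)+(n-1)^2-\delta(S). $$
In strong general position $\delta(S)=\pi(S)$, and for generic sets
$\delta(S)=0$.
\end{theorem}

Connecting lines that are parallel, or that share a point outside $S$,
use disjoint pairs of points of $S$. We therefore have the bounds
\begin{equation}\label{eq:trivial}
  m(x)\leq \frac n2,\qquad
  \pi(S)\leq\frac12\binom n2\frac n2\leq\frac{n^3}8 .
\end{equation}

\textsc{Note.} The method of this section is not new. The regions form
the \emph{order partition} of \cite{dfp}, where Euler's formula and a
lower bound on $\crs(S)$ are used to show that
$r(S)\geq n^4/32-O(n^3)$ in strong general position. Advani and Asudeh
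\cite[Appendix B.1]{aa} also count the regions by means of four-point
subsets. What remains is to pass from regions to orderings. This is the
step at which the bound of \cite{dfp} loses a factor of $n$.

\section{When do two regions give the same ordering?}\label{sec3}

Write $[x,y,z]=+$ if the triangle $xyz$ is oriented counterclockwise,
and $[x,y,z]=-$ if it is oriented clockwise. An observer $p$ outside the
convex hull of $S$ sees all of $S$ within an angle of less than
$180^\circ$. Reading counterclockwise through this angle gives a linear
order $\lambda(p)$, in which $a$ precedes $b$ if and only if
$[p,a,b]=+$. Closing $\lambda(p)$ into a cycle gives $\sigma(p)$.

Call two observers $p,q$ \emph{twins} if they lie in different regions,
$\sigma(p)=\sigma(q)$, and the line $pq$ contains no point of $S$. The
last condition can always be arranged by moving the observers slightly
within their regions.

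\begin{lemma}\label{lem:twins}
Let $p,q$ be twins. Then $S$ lies on one side of the line $pq$. Name the
twins so that $[p,q,s]=+$ for all $s\in S$, and let
$\lambda(p)=s_1\cdots s_n$. There is an integer $k$ with
$2\leq k\leq n-1$ such that the sets $A=\{s_1,\dots,s_k\}$ and
$B=\{s_{k+1},\dots,s_n\}$ have the following properties.
\begin{enumerate}
\item[\rm(a)] $\lambda(q)=s_{k+1}\cdots s_ns_1\cdots s_k$.
\item[\rm(b)] If $a\in A$ and $b\in B$, then $a$ is interior to the
triangle $pqb$. In particular, $R_{ba}$ meets the open segment $pq$.
\item[\rm(c)] A line through two points of $A$ strictly separates the
segment $pq$ from $B$. A line through two points of $B$ has the segment
$pq$ and the set $A$ strictly on the same side.
\end{enumerate}
\end{lemma}

\textbf{Proof.} We begin with the parity argument behind the Partition
Lemma of \cite{dfp}. Let $\Gamma$ be the graph on $S$ in which $ab$ is
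an edge if the segment $pq$ meets $R_{ab}\cup R_{ba}$. As a point moves
from $p$ to $q$, it crosses each connecting line at most once. The
cyclic order in which it sees three points $a,b,c$ is reversed whenever
it crosses one of their six rays, and changes at no other time. Since
$\sigma(p)=\sigma(q)$, any three points span an even number of edges of
$\Gamma$.

Now $\Gamma$ has an edge $uv$, because $p$ and $q$ are in different
regions. Every other point is then adjacent to $u$ or to $v$, so
$\Gamma$ is connected. If $ab$ is an edge, then the line $ab$ meets the
line $pq$ outside the segment $ab$, so $a$ and $b$ are on the same side
of $pq$. Hence all of $S$ is on one side.

It follows that $ab$ is an edge if and only if the line $ab$ separates
$p$ from $q$. This happens if and only if $a$ and $b$ occur in opposite
orders in $\lambda(p)$ and $\lambda(q)$. These two linear orders are
thus distinct, and they are cyclic shifts of one another. So (a) holds
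for some $1\leq k\leq n-1$, and the edges of $\Gamma$ are exactly the
pairs with one point in $A$ and one in $B$.

The order $\lambda(p)$ lists the points $s$ by increasing angle
$\angle qps$, while $\lambda(q)$ lists them by decreasing angle
$\angle pqs$. For $a\in A$ and $b\in B$ we get $\angle qpa<\angle qpb$
and $\angle pqa<\angle pqb$, which proves (b).

A line through two points of $A$, or through two points of $B$, misses
the segment $pq$. In the first case it passes through the interior of
each triangle $pqb$ with $b\in B$, so it separates $b$ from $p$ and $q$.
In the second case it passes through the vertex $b$ of such a triangle.
The rest of that triangle, which contains $A$, is then strictly on the
side of $p$ and $q$. This proves (c).

Finally, suppose that $k=1$. Choose a point $z$ just beyond $s_1$, as
seen from the midpoint of $pq$. Then $z$ is interior to every triangle
$pqb$ with $b\in B$, and $s_1$ is interior to the triangle $pqz$. Apart
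from its vertex $b$, the triangle $pqb$ meets neither $R_{s_1b}$ nor any
line $bb'$ with $b'\in B$. Hence the polygonal path $pzq$ meets none of
these. The remaining rays $R_{bs_1}$ start inside the triangle $pqz$ and
leave it through the open segment $pq$, so they also miss the path. Thus
$p$ and $q$ lie in the same region, a contradiction. $\ \Box$

\medskip
We call $(A,B)$ a \emph{split} of the ordering $\sigma=\sigma(p)$, with
\emph{near side} $A$ and \emph{far side} $B$. Since $[p,s_i,s_j]=+$ for
$i<j$, part (c) gives
\begin{equation}\label{eq:rule}
 [s_i,s_j,s_l]=
 \begin{cases} -,& i<j\leq k<l,\\ +,& i\leq k<j<l.\end{cases}
\end{equation}
In words, take three points that meet both sides and write them in the
cyclic order $\sigma$. Their sign is $-$ if two of them are near, and
$+$ if two of them are far. Equation (\ref{eq:rule}) recovers the order
within $A$ and the order within $B$ from the sets $A$ and $B$ alone.
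Hence \emph{a pair $(A,B)$ is a split of at most one ordering}.

\begin{theorem}\label{thm:two}
If $n\geq4$, then no radial ordering occurs in more than two regions.
\end{theorem}

\textbf{Proof.} Otherwise there are three observers, any two of which
are twins. Their linear orders are distinct cyclic shifts of one
another, so they have the form $XYZ$, $YZX$, $ZXY$ for nonempty words
$X,Y,Z$. The three pairs of observers give three splits, which separate
$X$, $Y$ and $Z$, respectively, from the rest of $S$.

Choose $x\in X$, $y\in Y$, $z\in Z$. If $[x,y,z]=+$, then by
(\ref{eq:rule}) each of $X,Y,Z$ is the near side of its split. If
$[x,y,z]=-$, then each is the far side. Since $n\geq4$, we may assume by
cyclic symmetry that $X$ contains two points $x_1,x_2$, in this order.
These two points are near in one of the first two splits and far in the
other, and both splits separate them from $y$. So (\ref{eq:rule})
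assigns both signs to $[x_1,x_2,y]$, which is impossible. $\ \Box$

\begin{example}
For $n=3$ there are four regions. The three cones behind the vertices
all give the same ordering, so the hypothesis $n\geq4$ is needed. A
generic convex quadrilateral has $2+9=11$ regions by
Theorem~\ref{thm:regions}. By Theorem~\ref{thm:two} it has at least six
radial orderings, so all six cyclic orders of its vertices occur.
\end{example}

Theorem~\ref{thm:two} already gives $\rho(S)\geq r(S)/2$. In fact very
few orderings occur twice, because splits can overlap only in limited
ways.

\begin{lemma}\label{lem:nest}
Let $(A,B)$ and $(A',B')$ be splits, possibly of different orderings. If
$|A\cap A'|\geq2$ and $B\cap B'\neq\emptyset$, then $A\subseteq A'$ or
$A'\subseteq A$.
\end{lemma}

\textbf{Proof.} Suppose instead that there are points $x\in A\cap B'$
and $y\in A'\cap B$. Let $L$ be a line through two points of $A\cap A'$.
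By Lemma~\ref{lem:twins}(c), each of $B$ and $B'$ lies strictly on one
side of $L$. It is the same side for both, since they have a point in
common. Thus $x$ and $y$ are on the same side of $L$.

By parts (b) and (c) applied to $(A,B)$, the ray $R_{yx}$ reaches the
other side of $L$. Hence $x$ is strictly closer to $L$ than $y$ is. The
same argument applied to $(A',B')$ shows that $y$ is strictly closer
than $x$, a contradiction. $\ \Box$

\medskip
Let $\tau(S)$ be the number of radial orderings that occur in more than
one region. We can now count the orderings.

\begin{theorem}\label{thm:main}
For every set $S$ of $n\geq4$ points in general position,
\begin{equation}\label{eq:main}
  \rho(S)=2\crs(S)+(n-1)^2-\delta(S)-\tau(S),
\end{equation}
and $\tau(S)\leq 5n-12$. In particular, if $S$ is generic, then
$$ n^2-7n+13\ \leq\ \rho(S)-2\crs(S)\ \leq\ n^2-2n+1. $$
\end{theorem}

\textbf{Proof.} By Theorem~\ref{thm:two} we have
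$\rho(S)=r(S)-\tau(S)$, so (\ref{eq:main}) follows from
Theorem~\ref{thm:regions}. Every ordering counted by $\tau(S)$ has a
split, and different orderings have different splits. It is therefore
enough to show that there are at most $5n-12$ splits.

A family of sets is \emph{laminar} if any two members are disjoint or
nested. By induction on $m$, a laminar family of nonempty subsets of an
$m$-element set has at most $2m-1$ members.

Fix a vertex $e$ of the convex hull of $S$, and order the other $n-1$
points linearly by their direction from $e$. In any split, the side not
containing $e$ is an interval of this order. Indeed, if $c\neq e$
belongs to the same side as $e$, then by Lemma~\ref{lem:twins}(c) the
line $ec$ does not separate two points of the other side.

First consider the splits with $e\in B$. The interval $A$ has at least
two points, so it is determined by the nonempty set of gaps that it
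spans among the $n-2$ gaps between consecutive points. Two such
intervals that share a gap share two points, and so are nested by
Lemma~\ref{lem:nest}. The sets of gaps therefore form a laminar family,
and there are at most $2n-5$ splits of this kind.

Next consider the splits with $e\in A$. Since $|A|\geq2$, the interval
$B$ is not all of $S-\{e\}$. Let $f$ be the last point of the order. At
most $n-2$ of the intervals $B$ contain $f$. For all the others we have
$e,f\in A$, so by Lemma~\ref{lem:nest} they form a laminar family of
subsets of $S-\{e,f\}$. There are at most $2n-5$ of them.

The total is at most $(2n-5)+(n-2)+(2n-5)=5n-12$. $\ \Box$

\section{The fewest orderings.}\label{sec4}

The minimum $\rcr(n)$ of $\crs(S)$ over $n$-point sets in general
position is the \emph{rectilinear crossing number} of the complete graph
$K_n$. A small perturbation makes any set generic without changing
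$\crs(S)$, so this minimum is attained by a generic set. On the other
hand, every set in strong general position has $\delta(S)\leq n^3/8$ by
(\ref{eq:trivial}), and
\begin{equation}\label{eq:pos}
  (n-1)^2-\tau(S)\geq n^2-7n+13>0 .
\end{equation}
Thus Theorem~\ref{thm:main} determines $g(n)$ in terms of $\rcr(n)$ up
to an error of order $n^3$.

Scheinerman and Wilf \cite{sw} proved that $\rcr(n)/\binom n4$ tends to
\emph{Sylvester's four-point constant} $q_*$. This is the infimum, over
open planar sets of finite positive area, of the probability that four
independent uniform points of the set are in convex position. It is
known \cite{lower}\cite{upper} that $0.3799<q_*<0.3805$. We have proved
the first conjecture of \cite{dfp} in the following sharp form.

\begin{theorem}\label{thm:min}
For $n\geq4$ we have
$$ 2\,\rcr(n)-\frac{n^3}8\ \leq\ g(n)\ \leq\ 2\,\rcr(n)+(n-1)^2 . $$
Consequently
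$$ \lim_{n\to\infty}\frac{g(n)}{n^4}=\frac{q_*}{12}, $$
a number between $0.0316$ and $0.0318$.
\end{theorem}

For the second conjecture we must allow many rays through a point. We
use the Szemer\'edi--Trotter theorem \cite{st} in the following form.
There is an absolute constant $C\geq1$ such that, for any $N$ lines in
the plane and any $k\geq2$, the number of points on at least $k$ of the
lines is at most $C(N^2/k^3+N/k)$. The way we apply it is the standard
argument for Beck's theorem \cite{beck}.

\begin{theorem}\label{thm:gp}
There is an absolute constant $c>0$ such that $\rho(S)\geq cn^4$ for
every set $S$ of $n$ points in general position.
\end{theorem}

\textbf{Proof.} Since $\rho(S)\geq1$, we may assume that $n$ is large.
Any five points in general position include four in convex position
\cite{es}, so $\crs(S)\geq\binom n5/(n-4)=\frac15\binom n4$. By
(\ref{eq:pairs}) and (\ref{eq:trivial}),
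$$ \sum_{x\in V}\binom{m(x)}2\geq\frac{n^4}{60}-O(n^3). $$

The rays through a point $x\in V$ lie on distinct connecting lines, and
there are $N=\binom n2$ connecting lines in all. Hence the points with
$k\leq m(x)<2k$ contribute at most $2C(N^2/k+Nk)$ to this sum. Put
$K=120C$ and add these bounds over $k=K,2K,4K,\dots$. By
(\ref{eq:trivial}) only the values $k\leq n/2$ are needed, so
$$ \sum_{m(x)\geq K}\binom{m(x)}2\leq\frac{4CN^2}K+2CNn
   \leq\frac{n^4}{120}+Cn^3 . $$
The points with $m(x)<K$ therefore contribute at least
$n^4/120-O(n^3)$. For each of them
$m(x)-1\geq\frac2K\binom{m(x)}2$. Using (\ref{eq:euler}) and
(\ref{eq:pos}), both of which need only general position, we conclude
that
$$ \rho(S)=r(S)-\tau(S)\geq\sum_{x\in V}(m(x)-1)
   \geq\frac{n^4}{60K}-O(n^3). \quad\Box $$

This proof does not give the best value of $c$. By
Theorem~\ref{thm:main}, a positive answer to the following question
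would extend the constant $q_*/12$ to all sets in general position.

\smallskip
\textbf{Problem.} Is $\delta(S)=o(n^4)$ uniformly over all $n$-point
sets with no three points collinear?

\section{The most orderings.}\label{sec5}

Advani and Asudeh \cite[Appendix B.1]{aa} suggested that the number of
orderings is largest for points in convex position. The description of
twins in Lemma~\ref{lem:twins} is precise enough to confirm this for
$n\geq7$ and to give the maximum.

\begin{theorem}\label{thm:max}
Let $n\geq7$. The largest value of $\rho(S)$ over $n$-point sets in
general position is
$$ 2\binom n4+n^2-3n+1 . $$
It is attained only by sets in convex position, and it is attained by
every generic set sufficiently close to the vertex set of a regular
$n$-gon.
\end{theorem}

\textbf{Proof.} Suppose first that $S$ is not in convex position, so
that some $x\in S$ is inside a triangle with vertices in $S$. For each
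of the other $n-4$ points $y$, the ray $R_{yx}$ leaves this triangle
through a side. Then $x$ is inside the triangle formed by $y$ and that
side. Thus at least $n-3$ four-element subsets are not in convex
position, and (\ref{eq:main}) gives
$$ \rho(S)\leq2\binom n4-2(n-3)+(n-1)^2=2\binom n4+n^2-4n+7 . $$
For $n\geq7$ this is less than the stated value.

Suppose next that $S$ is in convex position. The upper bound will follow
from (\ref{eq:main}) once we show that $\tau(S)\geq n$. Let
$u,v,b_1,\dots,b_{n-2}$ be the vertices in counterclockwise order,
starting with any side $uv$. Choose coordinates with $u=(0,0)$,
$v=(1,0)$ and the $b_i$ in the upper half-plane. For small
$\varepsilon>0$, the observers $p=(-\varepsilon,-\varepsilon^2)$ and
$q=(1+\varepsilon,-\varepsilon^2)$ satisfy
$$ \lambda(p)=v\,u\,b_1\cdots b_{n-2},\qquad
   \lambda(q)=b_1\cdots b_{n-2}\,v\,u . $$
Both see the boundary order of the polygon with $u$ and $v$
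interchanged. They are in different regions, since the convex cone
bounded by $R_{vu}$ and $R_{b_1u}$ contains $p$ but not $q$. The $n$
sides give $n$ different orderings, so $\tau(S)\geq n$.

Finally, let $S$ be generic and close to a regular $n$-gon. We must show
that $\tau(S)\leq n$. The near side $A$ of a split is cut off from $S$
by a line through $p$, so it consists of consecutive vertices. Hence
there are at most $n$ splits with $|A|=2$, and it suffices to rule out
all others.

Number the vertices $v_1,\dots,v_n$ around the polygon, and suppose that
$A=\{v_1,\dots,v_k\}$ with $3\leq k\leq n-1$. Let $L$ be the line
$v_{k-1}v_k$, and let $w$ be the point where the ray $R=R_{v_{k+1}v_1}$
meets the segment $pq$. By Lemma~\ref{lem:twins}(c), the line $L$
separates $w$ from the interior of the polygon. We use the following
property of a regular polygon. Among the vertices off a given side, the
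two adjacent to that side are strictly closer to its line than all the
others. This property persists under small perturbations.

If $k\geq4$, then $v_1$ is farther from $L$ than $v_{k+1}$ is. So $R$
moves away from $L$ and cannot contain $w$.

If $k=3$, let $M$ be the line $v_{n-1}v_n$, which passes through two
points of $B$. Since $n\geq7$, the vertex $v_1$ is closer to $M$ than
$v_4$ is, so $R=R_{v_4v_1}$ crosses $M$ at a point $z$. In the regular
polygon $R$ is parallel to $L=v_2v_3$, so $z$ is strictly on the same
side of $L$ as the interior of the polygon. This too persists under
small perturbations. By Lemma~\ref{lem:twins}(c), the point $w$ is on
the same side of $M$ as $v_1$, so it lies between $v_1$ and $z$. But
then $L$ does not separate $w$ from the interior of the polygon, a
contradiction. $\ \Box$

\medskip
\textsc{Note.} Some restriction on $n$ is necessary, since for $n=4$ the
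formula gives $7$ while there are only six cyclic orders. We have not
determined the maximum for $n=5$ and $n=6$.

\end{document}
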